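\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\title{Composite obstructions to coloring arithmetic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Two distinct positive integers are adjacent in the arithmetic graph $B_n$
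if their ratio, in lowest terms, has numerator and denominator at most $n$.
Wang and Wang showed that $\chi(B_n)>n$ for the composite number $205$ and
the prime $211$. We give four further composite counterexamples to
$\chi(B_n)=n$: we prove $\chi(B_{253})=254$, $\chi(B_{437})=438$, and
$\chi(B_n)\in\{n+1,n+2\}$ for $n=247,391$. This decides whether
$\chi(B_n)=n$ for every product of two distinct primes up to $23$.
We first obtain a finite criterion for $n$-colorability that holds for
every product of two distinct primes. A volume bound for torsion then
turns an $n$-coloring at any of the four values into a cyclic logarithm.
Both steps are proved by hand; the computational input is confined to the
published tables of cyclic logarithms.
\end{abstract}
\maketitle

\section{Introduction}
Let $\N$ be the set of positive integers and let $[n]=\{1,\ldots,n\}$.
The \emph{arithmetic graph} $B_n$ is the graph on $\N$ whose edges are the
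pairs $a\ne b$ satisfying
\[
 \max(a,b)\le n\gcd(a,b).
\]
It contains the clique $[n]$, so $\chi(B_n)\ge n$. A proper $n$-coloring
is the same thing as a coloring in which each \emph{cascade}
$\{r,2r,\ldots,nr\}$ shows all $n$ colors. Pach asked whether one always
exists (see~\cite{CCP}). A positive answer was conjectured by Bosek et
al.~\cite{Bosek} and appears in~\cite{Gryt} as the Rainbow Cascades
Conjecture. Cliques cannot refute it, since $\omega(B_n)=n$ by
Balasubramanian and Soundararajan's proof of Graham's
conjecture~\cite{BS}.

The standard source of $n$-colorings is a \emph{cyclic logarithm of
length $n$}, meaning a bijection $h:[n]\to\Z_n$ with $h(ab)=h(a)+h(b)$
whenever $ab\le n$. Computer searches by Forcade and Pollington~\cite{FP}
and by Blackburn and McKee~\cite{BM} found lengths without a cyclic
logarithm, the first being $195$. To turn such a length into a
counterexample, one has to rule out all other colorings as well.

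Wang and Wang~\cite{WW} were the first to do this. They proved
\[
 \chi(B_{205})=206,\qquad 212\le\chi(B_{211})\le213.
\]
For prime $n$ they showed, following the tiling theorems of
Szegedy~\cite{Szegedy} and Horak and Kim~\cite{HK}, that an $n$-coloring
forces a cyclic logarithm. Every prime length without a logarithm is
therefore a counterexample. For composite $n$ this implication can fail:
they also proved $\chi(B_{208})=208$, although $208$ has no cyclic
logarithm. Their treatment of $205$ depends on four computer
enumerations specific to that number, and to our knowledge it is the only
composite counterexample in the literature. We add four more, with no new
computer search.

\begin{theorem}\label{thm:main}
Let $n=pq$, where $p<q\le23$ are primes. Then $\chi(B_n)=n$ if and only
if a cyclic logarithm of length $n$ exists. The numbers of this form with
$\chi(B_n)>n$ are exactly $247$, $253$, $391$ and $437$, and
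\[
 \begin{gathered}
 \chi(B_{253})=254,\qquad \chi(B_{437})=438,\\
 248\le\chi(B_{247})\le249,\qquad 392\le\chi(B_{391})\le393.
 \end{gathered}
\]
\end{theorem}

We do not settle whether there are infinitely many counterexamples, or
whether the least one is $195$ or $205$.

Section~\ref{sec:tiling} collects the facts about tilings and logarithms
that we quote. Section~\ref{sec:two} proves a coloring criterion for all
products of two distinct primes, with no restriction on their size. It
shows that a coloring yields a logarithm unless a certain quotient group
has torsion. Section~\ref{sec:four} excludes this torsion at the four
values above and finishes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} lists the remaining problems.

\section{Tilings and known logarithms}\label{sec:tiling}
Let $\Gamma$ be the multiplicative group of rational numbers generated by
$[n]$. It is free abelian on the primes up to $n$, and we call the
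elements of $[n]\subset\Gamma$ \emph{labels}. Cyclic logarithms correspond
to homomorphisms $\Gamma\to\Z_n$ that are bijective on the labels.

The next statement is due to Caicedo, Chartier and Pach~\cite{CCP}. It is
\cite[Proposition~2.1]{WW} in multiplicative notation.

\begin{proposition}[Colorings as tilings]\label{prop:tiling}
We have $\chi(B_n)=n$ if and only if some function
$f_0:\Gamma\to\{0,1\}$ satisfies $\sum_{m=1}^n f_0(xm)=1$ for all
$x\in\Gamma$.
\end{proposition}

\begin{lemma}[Published results on logarithms]\label{lem:known}\leavevmode
\begin{enumerate}
\item If a cyclic logarithm of length $n$ exists, then
$\chi(B_n)=n$ \textup{\cite{CCP}}.
\item Such a logarithm exists when $n+1$ or $2n+1$ is prime
\textup{\cite{GS}}, and when $n\le194$ \textup{\cite{FP,BM}}.
\item There is no cyclic logarithm of length $247$ or $253$
\textup{\cite[\S9]{BM}}, and none of length $391$ or $437$
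\textup{\cite[Table~5.1]{CCP}}.
\end{enumerate}
\end{lemma}

Part (iii) records exhaustive searches, which we have not repeated. The
table in~\cite{CCP}, whose data are due to Forcade, also makes assertions
about noncyclic groups, and one of those was corrected in~\cite{WW}.
We use the table only for cyclic groups.

\section{The case of two primes}\label{sec:two}
Let $v:\Gamma\to\Z_N$ be a homomorphism. Its \emph{fibers} are the sets
$\{m\in[n]:v(m)=x\}$ with $x\in\Z_N$. A \emph{collision} is a quotient
$a/b$ of two distinct labels in one fiber. Let $D(v)\le\Gamma$ be the
subgroup generated by the collisions. This subgroup, and the idea of
extending a homomorphism from it to $\Gamma$, come from
\cite[Lemma~4.7]{WW}.

\begin{theorem}\label{thm:two}
Let $n=pq$ for distinct primes $p,q$. The following are equivalent:
\begin{enumerate}
\item $\chi(B_n)=n$;
\item for $(k,N)=(p,q)$ or $(k,N)=(q,p)$, there are homomorphisms
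$v:\Gamma\to\Z_N$ and $u:D(v)\to\Z_k$ such that $u$ is nonzero on every
collision.
\end{enumerate}
In \textup{(ii)}, every fiber has exactly $k$ labels. If moreover
$\Gamma/D(v)$ has no element of order $k$, then a cyclic logarithm of
length $n$ exists.
\end{theorem}

Write $\T$ for the unit circle and $\mu_k$ for its subgroup of order $k$.
For a partition $\pi$ of $[n]$ into parts of size $k$, let $Z_\pi$ be the
set of characters $z:\Gamma\to\T$ that map each part onto a coset of
$\mu_k$. Let $Z_k$ be the union of these sets $Z_\pi$. The following
lemma is contained in \cite[\S4.3]{WW}; we recall its proof.

\begin{lemma}[Spectrum of a tiling]\label{lem:spectrum}
Suppose that $n=pq$ and $\chi(B_n)=n$. There is a probability space with a
measure-preserving action of $\Gamma$, inducing operators $U_\gamma$, and a
$\{0,1\}$-valued function $f$ on it with $\sum_{m\le n}U_mf=1$.
The spectral measure $\sigma$ of $f-1/n$ is concentrated on $Z_p\cup Z_q$.
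\end{lemma}

\begin{proof}
Take an invariant probability measure on the orbit closure of $f_0$ in
$\{0,1\}^\Gamma$, and let $f$ be the coordinate at $1$. Put
$S_i=\sum_{m\le n}U_{m^i}$. Then $S_1f=1$ and $\E f=1/n$. If $S_if=1$ and
$\ell$ is prime, the multinomial theorem gives
\begin{equation}\label{eq:frobenius}
 S_{i\ell}f\equiv S_i^{\,\ell}f=n^{\ell-1}\pmod\ell.
\end{equation}
When $\ell\nmid n$, it follows that $S_{i\ell}f\ge1$, and equality holds
almost everywhere because the mean is $1$. Hence $S_if=1$ for every
positive $i$ coprime to $n$. For $\sigma$-almost every $z$ we thus have
$\sum_{m\le n}z(m)^i=0$ for all $i$ coprime to $n$.

Fix such a $z$, and let $\tau_k$ be rotation by $\exp(2\pi\sqrt{-1}/k)$.
Comparing Fourier coefficients shows that $(I-\tau_p)(I-\tau_q)$
annihilates the counting measure of the multiset $z([n])$. On each coset
of $\mu_n\cong\mu_p\times\mu_q$, the multiplicities therefore have the form
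$\alpha_a+\beta_b$ with $a\in\mu_p$ and $b\in\mu_q$. After normalizing
$\min_a\alpha_a=0$, all $\alpha_a$ and $\beta_b$ are nonnegative integers.
So $z([n])$ is a union of $c_p$ cosets of $\mu_p$ and $c_q$ cosets of
$\mu_q$, with $pc_p+qc_q=pq$. This equation forces $c_p=0$ or $c_q=0$.
\end{proof}

To link the two sets $Z_p$ and $Z_q$, we show that their equations have a
common solution over some field, possibly of positive characteristic.
The argument plays integrality against an $L^2$ bound, as does the proof
of \cite[Lemma~4.5]{WW} for finite groups. Here no periodicity is needed.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Assume (i), and take $f$ and $\sigma$ from Lemma~\ref{lem:spectrum}. Let
$R=\Z[\Gamma]$ be the group ring, with basis $(X_\gamma)$. An element
$P\in R$ has a value $P(z)$ at each character and defines an operator
$P(U)$. Let $I_k$ and $I_\pi$ be the ideals of elements vanishing on
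$Z_k$ and $Z_\pi$; the ideal of the empty set is $R$.

\smallskip\noindent
\emph{The ideal $I_p+I_q$ is proper.}
Suppose that $1=P+P'$ with $P\in I_q$ and $P'\in I_p$. Then $P$ equals $1$
on $Z_p$ and $0$ on $Z_q$, so these sets are disjoint. The functions
$F=P(U)f$ and $F'=P'(U)f$ are integer-valued, and
\[
 \Var F=\sigma(Z_p),\qquad \Var F'=\sigma(Z_q),\qquad
 \sigma(Z_p)+\sigma(Z_q)=\Var f=\frac{n-1}{n^2}.
\]
Their means lie in $\frac1n\Z$ and add up to $1/n$. By symmetry we may
assume that $\E F$ has nonzero fractional part $\theta$. Since $F$ takes
integer values,
\[
 \Var F\ge\theta(1-\theta)\ge\frac{n-1}{n^2}.
\]
Hence $\sigma(Z_q)=0$. On $Z_p$ we have $\sum_{m\le n}z(m)^q=0$, and so
$S_qf=1$. But \eqref{eq:frobenius} shows that $q$ divides $S_qf$, a
contradiction.

\smallskip\noindent
\emph{A common solution.}
Choose a maximal ideal $\mathfrak m\supset I_p+I_q$. Put $K=R/\mathfrak m$,
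and let $\psi:\Gamma\to K^\times$ be the induced homomorphism. For
$k\in\{p,q\}$, the ideal $I_k$ is a finite intersection of ideals $I_\pi$.
Thus $\mathfrak m\supset I_{\pi_k}$ for some partition $\pi_k$ into parts
of size $k$, and in particular $Z_{\pi_k}\ne\emptyset$.
If $B$ is a part of $\pi_k$ and $b\in B$, then all coefficients of the
polynomial $\prod_{a\in B}(Y-X_a)-(Y^k-X_b^k)$ lie in $I_{\pi_k}$.
Consequently
\[
 \prod_{a\in B}\bigl(Y-\psi(a)\bigr)=Y^k-\psi(b)^k\qquad\text{in }K[Y].
\]
If $K$ has characteristic $k$, this says that $\psi$ is constant on $B$.
Otherwise $K$ contains $k$ distinct $k$th roots of unity, and $\psi(B)$ is
a coset of the group they form.

If the characteristic is neither $p$ nor $q$, then $\psi([n])$ contains $1$
and is invariant under the $p$th and the $q$th roots of unity. So $\psi$
maps $[n]$ bijectively onto a cyclic group of order $n$. The two
coordinates of this logarithm in $\Z_p\times\Z_q$ give (ii).

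Now let the characteristic be $k\in\{p,q\}$, and put $N=n/k$. The map
$\psi$ is constant on each of the $N$ parts of $\pi_k$, while $\psi([n])$
contains all $N$ of the $N$th roots of unity. Hence $\psi$ defines a
homomorphism $v:\Gamma\to\Z_N$ whose fibers are the parts of $\pi_k$.
Any $z\in Z_{\pi_k}$ sends every collision into $\mu_k\setminus\{1\}$.
Its restriction to $D(v)$ is the required $u$, and (ii) follows.

\smallskip\noindent
\emph{The remaining assertions.}
Assume (ii). If $b$ is a fixed label of a fiber, then $a\mapsto u(a/b)$ is
injective on that fiber. Each of the $N$ fibers has at most $k$ labels,
hence exactly $k$.

Identify $\Z_k$ with $\mu_k$ and extend $u$ to a character $z$ of $\Gamma$,
using the divisibility of $\T$. Extend $v$ and $z$ to $\N$ by ignoring
primes above $n$. Divide $\T$ into $k$ equal half-open arcs, and color
$x\in\N$ by $v(x)$ together with the arc containing $z(x)$. If adjacent
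vertices have the same $v$-value, their quotient is a collision, so their
arcs differ. This proves (i).

Finally, put $D=D(v)$ and suppose that $\Gamma/D$ has no element of order
$k$. Then $D/D^k\to\Gamma/\Gamma^k$ is an injective map of vector spaces
over $\Z_k$, so $u$ extends to a homomorphism $\Gamma\to\Z_k$. The pair
$(u,v)$ is injective on $[n]$ and is a cyclic logarithm.
\end{proof}

\section{The counterexamples at 247, 253, 391 and 437}\label{sec:four}
Throughout this section $n\in\{247,253,391,437\}$, and $k,N,v,u$ are as in
Theorem~\ref{thm:two}(ii). Since
\[
 247=13\cdot19,\quad 253=11\cdot23,\quad 391=17\cdot23,\quad
 437=19\cdot23,
\]
both $k$ and $N$ lie between $11$ and $23$. Put
\[
 y=\lfloor\sqrt n\rfloor,\qquad A=v([y])\subset\Z_N,\qquad
 s=|A|,\qquad M=|A+A|.
\]
The four values of $y$ are $15,15,19,20$, and $y(y+1)\le n$ in each case.

\begin{theorem}\label{thm:torsion}
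The group $\Gamma/D(v)$ has no element of order $k$.
\end{theorem}

We bound torsion by the volume of a polytope. This is done first for the
group presented by the additive relations of $A$, and then for the group
obtained by adjoining the $N-M$ fibers outside $A+A$. The second step is
costly when the first group has high rank. High rank also makes $A+A$
large, however, and then few fibers are left to adjoin.

\subsection{Volumes and sumsets}
Let $G$ be a finitely generated abelian group of rank $\rho$, written
additively, and let $X\subset G$ be a finite set whose differences
generate $G$. Define its \emph{degree} by
\[
 \deg_GX=|\Tor G|\cdot\rho!\,\vol(P),
\]
where $P$ is the convex hull of the image of $X$ in
$G/\Tor G\cong\Z^\rho$. For $\rho=0$ we take $\vol(P)=1$. The number
$\rho!\vol(P)$ is a positive integer. We keep the name $X$ for its image in
a quotient of $G$, write $tX$ for the $t$-fold sumset, and put
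\[
 F_\rho(s)=(\rho+1)s-\binom{\rho+1}2.
\]

Both parts of the next lemma are classical. The first is B\'ezout's
inequality for binomials. The second is Castelnuovo's bound for quadrics,
read through the correspondence between sumsets and toric varieties
(see~\cite{CEM}). It includes Freiman's dimension lemma and his $3k-4$
theorem~\cite{Freiman}.

\begin{lemma}[Degree bounds]\label{lem:degree}\leavevmode
\begin{enumerate}
\item If a subgroup $H\le G$ of rank $r$ is generated by elements of
$tX-tX$ and elements of finite order, then $\deg_{G/H}X\le t^r\deg_GX$.
\item If $G=\Z^\rho$ with $\rho\ge1$ and $|X|=s$, then $\deg_GX\ge s-\rho$
and
\[
 |2X|\ge\rho s-\binom\rho2+\min\{\deg_GX,\ 2s-2\rho-1\}\ge F_\rho(s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), factor out one generator $\lambda$ at a time. If it has finite
order in the current group, the torsion does not grow and the polytope is
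unchanged. Otherwise its image in $\Z^\rho$ is $h$ times a primitive
vector, with $h\ge1$. The order of the torsion is multiplied by $h$, and
$P$ is replaced by its projection $P'$ along that vector. The lattice
length of the fibers of $P\to P'$ is a nonnegative concave function on
$P'$, and its maximum is at least $h/t$. Comparison with a cone gives
$\vol(P)\ge h\vol(P')/(t\rho)$. So the rank drops by one and the degree is
multiplied by at most $t$.

For (ii), let $Y\subset\mathbb P^{s-1}$ be the complex projective variety
parametrized by the monomials with exponents in $X$. It is irreducible,
lies in no hyperplane, and has dimension $\rho$ and degree $\deg_GX$
\cite[Chapter~6]{GKZ}. Its Hilbert function satisfies $h_Y(1)=s$ and
$h_Y(2)=|2X|$. For a general hyperplane section $Y'$, multiplication by the
equation of the hyperplane shows that $h_Y(2)\ge h_Y(1)+h_{Y'}(2)$.
Such a section spans the hyperplane, and it is irreducible if its
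dimension is positive. Taking $\rho$ successive sections gives
\[
 |2X|\ge s+(s-1)+\cdots+(s-\rho+1)+h_\Sigma(2),
\]
where $\Sigma$ consists of $\deg_GX$ points spanning $\mathbb P^c$, with
$c=s-1-\rho$. In particular $\deg_GX\ge c+1$. By the general position
theorem these points are in linearly general position, and such points
impose at least $\min\{|\Sigma|,2c+1\}$ conditions on quadrics
\cite[Chapter~III, \S\S1--2]{ACGH}. This proves (ii).
\end{proof}

\subsection{The small labels}
We first use $u$ to show that $v$ identifies few labels in $[y]$. Take two
distinct fractions in $\ker v$ with numerators at most $y+1$ and
denominators at most $y$. Their quotient is a collision, because
$y(y+1)\le n$, so their $u$-values differ. Therefore
\begin{equation}\label{eq:farey}
 \bigl|\{a/b\in\ker v: a\in[y+1],\ b\in[y]\}\bigr|\le k.
\end{equation}
A \emph{short pair} is a pair of coprime labels $a<b\le y$ in one fiber.
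Each accounts for two fractions in~\eqref{eq:farey}, so there are at most
$(k-1)/2$ short pairs. Put
\[
 j=\max_{d\ne0}|A\cap(A+d)|.
\]

\begin{lemma}[Values at small labels]\label{lem:small}
We have $j\ge2$. Furthermore:
\begin{enumerate}
\item if $k\le13$, then $j\ge3$;
\item if $N=23$ and $s\le6$, then $n\ge391$ and $j\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $27>k$ labels $2^a3^b\le247$, so $v(2)$ and $v(3)$ are not both
zero. The labels $1,2,4$ or $1,3,9$ then give $j\ge2$.

If $v(2)\ne0$, the labels $1,2,4,8$ give (i). Suppose that $v(2)=0$ and
$k\le13$. Then $v(5)\ne0$, since there are $14$ labels up to $247$ with odd
part $1$ or $5$. Also $v(5)\ne v(3)$, since there are $14$ with odd part
$9$, $15$ or $25$. The pairs $(1,3)$, $(3,9)$ and $(5,15)$ thus give three
different pairs in $A$ with difference $v(3)$. This proves (i).

Now let $N=23$. If $n\ge391$ and $v(2)\ne0$, the labels $1,2,4,8,16$ give
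$j\ge4$. We show that $s\ge7$ in all other cases.

\smallskip\noindent
\emph{The case $v(2)=0$.}
Here $A$ is the set of values of the odd labels up to $y$. Call two of
these in one fiber a \emph{coincidence}. Since $v(3)\ne0$, the only
coincidences that can fail to be short pairs are $\{3,15\}$ and $\{9,15\}$.
They occur when $v(5)=0$ and $v(5)=v(3)$, respectively. A short pair of odd
labels $a<b$ with $2a\le y$ brings with it the short pair $\{2a,b\}$. In the
counts below we leave out the short pairs $\{1,2^i\}$.

For $n=253$ we have $k=11$. The eight fractions $2^{-3},\ldots,2^4$ leave
room in~\eqref{eq:farey} for only one short pair. Hence
$v(5)\notin\{0,v(3)\}$, the eight odd labels have at most one coincidence,
and $s\ge7$.

For $n\ge391$ we have $k\le19$ and ten odd labels. The nine fractions
$2^{-4},\ldots,2^4$ leave room for five short pairs. If $v(5)=0$ there are
six, namely $5$ with each of $1,2,4,8,16$ and $10$ with $1$. If
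$v(5)=v(3)$, we use up four, namely $5$ with each of $3,6,12$ and $10$ with
$3$. There are then at most three coincidences, and $s\ge7$.

Otherwise every coincidence is a short pair, and one meeting $[9]$
accounts for at least two. If $s\le6$, the coincidences contain a forest
with four edges. Two edges meeting $[9]$ would give six short pairs. If
exactly one edge meets $[9]$, the other three lie in $\{11,13,15,17,19\}$.
Two of them share a vertex and produce a further coincidence, which again
gives six. If no edge meets $[9]$, these five labels lie in one fiber and
give ten short pairs. Thus $s\ge7$.

\smallskip\noindent
\emph{The case $n=253$ and $v(2)\ne0$.}
There are at most five short pairs. Suppose first that $v(3)=v(c)$ for some
$c\in\{1,2\}$. Two of the short pairs are then $\{c,3\}$ and $\{c^2,9\}$.
Consider the blocks
\[
 \{1,2,4,8\},\quad\{5,10\},\quad\{7,14\},\quad\{11\},\quad\{13\},
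\]
on each of which $v$ is injective. For $r=5,7,11,13$, let $i_r$ count the
labels in the block of $r$ whose value occurs in an earlier block. We
claim that at least $i_r$ short pairs have largest prime factor $r$. This
is clear for $i_r\le1$. If $v(r)=v(x)$ and $v(2r)=v(x')$ with $x,x'$ in
earlier blocks, then $r/x$ and $2r/x'$ give different short pairs unless
$x'=2x$. In that event $x\le5$, and $cr/(3x)$ gives the second pair.
Hence $s\ge10-\sum_ri_r\ge7$.

We may now assume that every short pair $a<b$ has $b\ge4$. If $s\le6$, at
least $12$ pairs of labels in $[15]$ share a fiber. Each is a multiple of a
short pair, so the weights $\lfloor15/b\rfloor$ of the short pairs add up
to at least $12$. At least two of the weights must equal $3$. The possible
pairs of weight $3$ are $\{3,4\}$ and $\{a,5\}$ with $a\le4$, and the only
possible equality among $v(1),\ldots,v(4)$ is $v(3)=v(4)$. So this equality
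holds, and at most three pairs have weight $3$. But now $16/9$ is counted
in~\eqref{eq:farey}, leaving at most four short pairs. Their total weight
is at most $11$, a contradiction.
\end{proof}

\subsection{The group of the small labels}
Let $G_A$ be the abelian group with generators $g_a$ $(a\in A)$ and
relations
\[
 g_0=0,\qquad g_a+g_b=g_c+g_d\quad\text{whenever }a+b=c+d\text{ in }\Z_N.
\]
This is the universal group of $A$ in Freiman's theory; see Konyagin and
Lev~\cite{KL}, where exponential bounds like~\eqref{eq:V} also appear.
Let $\delta$ be its rank and put $\widetilde A=\{g_a:a\in A\}$. Let $G$ be
the quotient of $G_A$ by the elements of finite order coprime to $n$, and
set
\[
 W=\deg_G\widetilde A.
\]
The map $g_a\mapsto a$ factors through $G$. Hence $\widetilde A$ and
$2\widetilde A$ have exactly $s$ and $M$ elements in $G$.

\begin{lemma}[Degree of the small labels]\label{lem:W}
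For $2\le i\le\min\{j,5\}$ we have
\begin{equation}\label{eq:V}
 \delta\le s-i,\qquad W\le i\,2^{s-i-\delta}.
\end{equation}
Also $W\le160\cdot2^{-\delta}$. If $\delta\ge1$, then $M\ge F_\delta(s)$
and at least one of the following holds:
\[
 \textup{(A)}\quad W\le M-\delta s+\binom\delta2,\qquad\qquad
 \textup{(B)}\quad M\ge F_{\delta+1}(s).
\]
\end{lemma}

\begin{proof}
\emph{Upper bounds.}
Suppose that $\widetilde A\subset G_A$ is split into $b$ parts, contained in
arithmetic progressions that have a common difference and $L$ steps
altogether. Suppose also that some part contains two consecutive terms.
Copy the parts onto $b$ parallel lines in $\Z^b$, lying over the vertices
of the unit simplex in $\Z^{b-1}$, with $g_0$ at the origin. The resulting
set $X$ generates $\Z^b$ and has degree at most $L$, and the bijection
$X\to\widetilde A$ extends to a homomorphism $\Z^b\to G_A$. The defining
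relations of $G_A$ lift to elements of $2X-2X$, and these generate the
kernel. Lemma~\ref{lem:degree}(i) gives
\begin{equation}\label{eq:scroll}
 \delta\le b,\qquad W\le\deg_{G_A}\widetilde A\le L\,2^{b-\delta}.
\end{equation}

Choose $i$ pairs $(a,a+d)$ in $A$ with the same $d\ne0$. The differences
$g_{a+d}-g_a$ agree. As $i<N$, the pairs link $A$ into $s-i$ progressions
with $i$ steps in total. This proves~\eqref{eq:V}.

For $s\le8$, taking $i=2$ gives $2^\delta W\le128$. For $s=9,10$, the
inequality $j\ge s(s-1)/22$ allows $i=4,5$, giving $128$ and $160$.
If $s\ge11$, then $v(2)\ne0$, since $[y]$ has at most ten odd members.
Rescale so that $v(2)=1$. Then $\{0,1,2,3\}\subset A$, and
$g_{a+t}=g_a+tg_1$ whenever $a,a+t\in A$ and $1\le t\le3$. Cut the cyclic
sequence $A$ at each step of length at least $4$. If there are $b\ge1$ such
steps, \eqref{eq:scroll} gives $2^\delta W\le(23-4b)2^b\le112$. If there are
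none, cutting just before $0$ gives $2^\delta W\le44$.

\smallskip\noindent
\emph{The two alternatives.}
Let $\delta\ge1$. We have shown that $W\le\min\{2^{s-\delta-1},80\}$, which
is less than $11(s-\delta)$. Suppose first that $\widetilde A$ maps
injectively to $G/\Tor G=\Z^\delta$. Then $W\ge|\Tor G|(s-\delta)$ by
Lemma~\ref{lem:degree}(ii). The order of $\Tor G$ is thus less than $11$,
and its prime factors divide $n$. So $G$ is torsion-free, and
Lemma~\ref{lem:degree}(ii) gives $M\ge F_\delta(s)$ together with (A)
or~(B).

Otherwise, partition $A$ into nonempty sets $A_x$ according to the image
$x\in\Z^\delta$. By the definition of $G_A$, sumsets $A_x+A_{x'}$ with
different values of $x+x'$ are disjoint. Each is therefore a proper subset
of $\Z_N$, and the Cauchy--Davenport theorem gives
$|A_x+A_{x'}|\ge|A_x|+|A_{x'}|-1$. It follows that $M\ge|2X|$ for
\[
 X=\{(x,t):0\le t<|A_x|\}\subset\Z^{\delta+1}.
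\]
Some $A_x$ has at least two elements, so the differences of $X$ generate
$\Z^{\delta+1}$. Hence $M\ge F_{\delta+1}(s)\ge F_\delta(s)$.
\end{proof}

\subsection{Adjoining the remaining fibers}
Define
\[
 \Phi_\delta(e)=\sum_{i=0}^{\delta}2^i\binom{e+\delta}{\delta-i}.
\]
Thus $\Phi_0(e)=1$, $\Phi_1(e)=e+3$ and $\Phi_2(e)=(e^2+7e+18)/2$.

\begin{lemma}[Torsion forces a large degree]\label{lem:extension}
If $\Gamma/D(v)$ has an element of order $k$, then
$W\,\Phi_\delta(N-M)\ge n$.
\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $\Gamma/D(v)$ by its elements of finite order
coprime to $n$, written additively. It still has an element of order $k$,
and $v$ factors through it. For $x\in\Z_N$, let $\phi_x\in Q$ be the common
image of the labels in the fiber of $x$. Put
\[
 S=\{\phi_x:x\in\Z_N\},\qquad S_0=\{\phi_a:a\in A\}.
\]
We estimate $\deg_Q(S+S_0)$ from both sides.

\smallskip\noindent
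\emph{The upper bound.}
Put $e=N-M$ and $H=G\oplus\Z^e$. Denote the basis vectors of $\Z^e$ by
$f_x$ for $x\notin A+A$, and put $f_{a+b}=g_a+g_b$ for $a,b\in A$. In
particular $f_a=g_a$. Let $H'$ be the quotient of $H$ by the relations
\begin{equation}\label{eq:edges}
 f_{v(m)}+g_{v(c)}=f_{v(cm)}\qquad(c\le y,\ cm\le n).
\end{equation}
Since $y^2\le n$, we have $\phi_a+\phi_b=\phi_{a+b}$ for $a,b\in A$. So
$f_x\mapsto\phi_x$ defines a homomorphism $H\to Q$, and it factors through
$H'$. In the other direction, define $\Gamma\to H'$ by sending each prime
$r$ to $f_{v(r)}$. Every composite label has a prime factor at most $y$, so
induction using~\eqref{eq:edges} shows that each label $m$ goes to
$f_{v(m)}$. We obtain surjections
\[
 \Gamma/D(v)\longrightarrow H'\longrightarrow Q
\]
whose composite is the quotient map. Hence $H'\to Q$ has finite kernel.

Both sides of~\eqref{eq:edges} belong to the set
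\[
 Y=\{f_x+g_a:x\in\Z_N,\ a\in A\}
  =3\widetilde A\ \cup\bigcup_{x\notin A+A}(f_x+\widetilde A),
\]
whose image in $Q$ is $S+S_0$. Applying Lemma~\ref{lem:degree}(i) with
$t=1$, first to $H\to H'$ and then to $H'\to Q$, gives
$\deg_Q(S+S_0)\le\deg_HY$.

Let $P$ be the polytope of $\widetilde A$. The polytope of $Y$ projects onto
the unit simplex $\Delta$ in dimension $e$. Its slice over a point of
$\Delta$ is $(1+2t_0)P$, where $t_0$ is the barycentric coordinate of that
point at the origin. Since $\int_\Delta t_0^i=i!/(e+i)!$, we find
\[
 \deg_HY=W\,\frac{(e+\delta)!}{\delta!}
 \sum_{i=0}^\delta\binom\delta i\frac{2^i\,i!}{(e+i)!}
 =W\,\Phi_\delta(e).
\]

\smallskip\noindent
\emph{The lower bound.}
If $Q$ has an element of order $N$, then
$\deg_Q(S+S_0)\ge|\Tor Q|\ge kN$. Otherwise $v$ factors through
$Q/\Tor Q=\Z^\rho$, where $S$ and $S_0$ consequently have $N$ and $s$
distinct points. Let $\rho_0\le s-1$ be the dimension of the linear span
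of $S_0$. The set $S$ contains $0$ and generates $\Z^\rho$, so it meets at
least $\rho-\rho_0+1$ cosets of that span. In each of them, adding $S_0$
increases the number of points by at least $s-1$. Thus, in $\Z^\rho$,
\[
 |S+S_0|\ge N+(\rho-\rho_0+1)(s-1)\ge N+\rho.
\]
Lemma~\ref{lem:degree}(ii) now gives $\deg_Q(S+S_0)\ge|\Tor Q|\,N\ge kN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Put $e=N-M$ and $\Theta=W\Phi_\delta(e)$. By Lemma~\ref{lem:extension} it
is enough to prove $\Theta<n$. We use Lemma~\ref{lem:W} throughout. The
choice $i=2$ in~\eqref{eq:V} always gives $s\ge\delta+2$ and
$W\le2^{s-1-\delta}$. When $k\le13$, Lemma~\ref{lem:small}(i) allows $i=3$.
This gives $s\ge\delta+3$ and improves the bound on $W$ by the factor
$3/4$.

\smallskip\noindent
\emph{Rank zero or one.}
If $\delta=0$, then $\Theta=W\le160$. Let $\delta=1$. In case (A),
\[
 \Theta\le(M-s)(N-M+3)\le\tfrac14(N-s+3)^2<133.
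\]
In case (B) we have $M\ge3s-3$, so $s\le8$ and $\Theta\le2^{s-2}(29-3s)$.
This bound is at most $176$ for $s\le6$, and it equals $256$ and $320$ for
$s=7$ and $s=8$. That suffices when $n\ge391$. If $n\le253$ and $s\ge7$,
then $N\ge18$, so $k\le13$ and the last two bounds improve to $192$ and
$240$.

\smallskip\noindent
\emph{Higher rank with $N\le19$.}
The conditions $\delta\ge2$, $s\ge\delta+2$ and $F_\delta(s)\le19$ leave six
pairs $(\delta,s)$. Using $W\le2^{s-1-\delta}$ and $e\le19-F_\delta(s)$,
we get
\[
\begin{array}{c|rrrrrr}
 (\delta,s)&(2,4)&(2,5)&(2,6)&(2,7)&(3,5)&(3,6)\\ \hline
 F_\delta(s)&9&12&15&18&14&18\\
 W\le&2&4&8&16&2&4\\
 \Phi_\delta(e)\le&94&58&31&13&152&40\\
 \Theta\le&188&232&248&208&304&160
\end{array}
\]
Only $(2,6)$ and $(3,5)$ need attention, and only when $n\le253$. Both
require $N\ge14$, hence $k=13$. Then $(3,5)$ is impossible, and the bound
for $(2,6)$ improves to $186$.

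\smallskip\noindent
\emph{Higher rank with $N=23$.}
If $s\le6$, Lemma~\ref{lem:small}(ii) gives $n\ge391$ and allows $i=4$
in~\eqref{eq:V}. As $\delta\ge2$, this forces $(\delta,s)=(2,6)$ and
$W\le4$. Then $M\ge15$ and $\Theta\le4\Phi_2(8)=276<n$.

If $s\ge7$, the condition $F_\delta(s)\le23$ leaves $(2,7)$, $(2,8)$ and
$(3,7)$. Let $\delta=2$, so that $e\le5$. In case (A) we have
$W\le M-13=10-e$, and the values of $(10-e)\Phi_2(e)$ for $e=0,\ldots,5$ are
\[
 90,\quad117,\quad144,\quad168,\quad186,\quad195.
\]
In case (B) we have $s=7$ and $M\ge22$, so $\Theta\le16\Phi_2(1)=208$.
Finally let $(\delta,s)=(3,7)$. Then $M\ge22$, and (B) fails because
$F_4(7)=25$. Hence $W\le M-18\le5$ and $\Theta\le5\Phi_3(1)=200$.
In every case $\Theta<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The products of two distinct primes up to $23$ that exceed $194$ are
\[
 209,\quad221,\quad247,\quad253,\quad299,\quad323,\quad391,\quad437.
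\]
For $n=209,221,299,323$, the numbers $2n+1=419,443,599,647$ are prime.
By Lemma~\ref{lem:known}(i) and (ii), these lengths and all lengths up to
$194$ have a cyclic logarithm and satisfy $\chi(B_n)=n$.

For the other four, Theorems~\ref{thm:two} and~\ref{thm:torsion} show that
$\chi(B_n)=n$ implies the existence of a cyclic logarithm.
Lemma~\ref{lem:known}(iii) therefore gives $\chi(B_n)\ge n+1$.

For the upper bounds, note that $B_n\subset B_{n'}$ when $n\le n'$. The
primes
\[
 499=2\cdot249+1,\quad 509=2\cdot254+1,\quad
 787=2\cdot393+1,\quad 439=438+1
\]
give $\chi(B_{n'})=n'$ for $n'=249,254,393,438$, by Lemma~\ref{lem:known}.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}
By \cite[Proposition~6.1]{WW}, Theorem~\ref{thm:main} also shows that the
conjectures on cascade lists and on ironic decorations in~\cite{Gryt} fail
for graphs of chromatic number $247$, $253$, $391$ and $437$.

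Theorem~\ref{thm:two} makes the equality $\chi(B_{pq})=pq$ a finite
question for all distinct primes $p,q$, since there are only finitely many
choices of $v$ and $u$. We do not know whether its condition (ii) always
implies that a cyclic logarithm exists. The estimates of
Section~\ref{sec:four} lose their force when the fibers are small and
numerous, and they do not cover $217=7\cdot31$. The number $195$ has three
prime factors and lies outside Theorem~\ref{thm:two}. The exact values of
$\chi(B_n)$ at $195$, $211$, $247$ and $391$ remain undetermined.

The main problem is whether $\chi(B_n)>n$ for infinitely many $n$.
A positive answer would give infinitely many lengths without a cyclic
logarithm, and even this appears to be unknown; see \cite[\S10]{BM} and
\cite[\S5.1]{CCP}.

\end{document}
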